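\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,tikz}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\lDN}{\lambda^{\mathrm{DN}}}
\title[A short proof of the polygonal Faber--Krahn inequality]{A short proof of the polygonal Faber--Krahn inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the recent theorem of Wang and Li that the regular $n$-gon is the only minimizer of the first Dirichlet eigenvalue among simple polygons of given area with at most $n$ sides. The optimal linear correction for missing sides is included. As in the earlier proofs, the polygon is cut into convex cells and each cell is compared with an isosceles triangle. The hardest step has been to show that the normalized mixed eigenvalue of this triangle is a convex function of its apex angle. We deduce this from the maximum principle and Rellich's identity, for all angles at once and without numerical estimates. The cells come from Sperner's lemma and a sequence of straight cuts.
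\end{abstract}
\maketitle

\section{Introduction}

By the inequality of Faber \cite{Faber} and Krahn \cite{Krahn}, no planar domain has a smaller first Dirichlet eigenvalue than the disk of the same area. P\'olya and Szeg\H{o} \cite[p.~158]{PS} expected the regular $n$-gon to play the same role among $n$-gons, and confirmed this for $n=3$ and $n=4$. The general case was settled in November 2026 by Wang \cite{W1} and Li \cite{Li}. This paper gives a simpler proof, in which all $n\ge3$ are treated alike.

Write $|\Omega|$ for the area of a bounded domain $\Omega\subset\R^2$ and $\lambda_1(\Omega)$ for the lowest eigenvalue of its Dirichlet Laplacian. Set $\Phi(\Omega)=|\Omega|\lambda_1(\Omega)$, a quantity that does not depend on scale. By a simple polygon we mean the open region inside a closed polygonal curve without self-intersections. It need not be convex, and its sides are taken to be maximal segments. Let $c_n$ be the value of $\Phi$ on a regular $n$-gon $R_n$.

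\begin{theorem}[Polygonal Faber--Krahn inequality]\label{thm:main}
If $P$ is a simple polygon with $k$ sides, then $\Phi(P)\ge c_k$, and equality holds if and only if $P$ is regular. If $n\ge4$ and $3\le k\le n$, then $\Delta_n=c_{n-1}-c_n$ is positive and
\begin{equation}\label{eq:main}
 \Phi(P)\ge c_n+(n-k)\Delta_n .
\end{equation}
Here equality holds if and only if $P$ is similar to $R_n$ or to $R_{n-1}$, so $\Delta_n$ cannot be replaced by a larger number. In particular, for each $n\ge3$, the only minimizers of $\lambda_1$ among simple polygons of given area with at most $n$ sides are the regular $n$-gons.
\end{theorem}

This is \cite[Theorem~1.1]{Li}. Before the general result, Bogosel and Bucur \cite{BB} had studied the problem by certified computation, and Cheng, Gui, Hu and Li \cite{CGHL} had solved it for convex polygons with many sides. Bogosel, Bucur and Fragal\`a \cite{BBF1,BBF2} proved the analogue for torsional rigidity, as did Wang \cite{W1}. Wang \cite{W2} has since extended the theorem to Robin conditions and to the $p$-Laplacian.

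A \emph{cell} is a bounded convex polygon $V$ with one distinguished side, its \emph{base}. The \emph{opening} $\gamma(V)$ is $\pi$ minus the sum of the interior angles at the two ends of the base. We denote by $\lDN(V)$ the minimum of $\int_V|\nabla v|^2/\int_Vv^2$ over nonzero $v\in H^1(V)$ that vanish on the base. A positive minimizer is called a ground state. For an isosceles triangle $I_\alpha$ with apex angle $\alpha\in(0,\pi)$ opposite the base, put
\[
 F(\alpha)=|I_\alpha|\,\lDN(I_\alpha).
\]
The ground state of $R_n$ inherits the symmetries of $R_n$. It therefore restricts to a ground state on each of the $n$ central triangles, and $c_n=nF(2\pi/n)$.

We keep the three-step plan of \cite{Li,W1}, which has its origin in \cite{SZ,BBF1}. A cell of opening $\gamma$ has $|V|\lDN(V)\ge F(\gamma)$ (Proposition~\ref{prop:cell}). The function $F$ is strictly convex (Proposition~\ref{prop:convex}). Every simple polygon can be divided into cells whose openings are bounded below by a suitable affine function of their areas (Lemma~\ref{lem:partition}).

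The main simplification is in the second step. Li \cite[Sections~3--4]{Li} combines a complex perturbation of a thin sector, a perturbation of the square and a separate bound for obtuse angles. These arguments depend on explicit numerical constants, and $n=3$ needs its own proof. The proof in \cite{W1} also uses numerical estimates on several ranges of angles. The one in \cite[Sections~6--9]{W2}, written for a more general problem, takes about twenty pages. Here we express $F'$ through the values of the ground state on one side of a right triangle. We then compare these values for two triangles by laying one on top of the other. According to its introduction, \cite{W2} also uses the order of the boundary values of two solutions, in its treatment of the $p$-Laplacian. We claim no priority for that general idea.

In the third step, the cuts through vertices and the choice of a chord as base are due to Bogosel, Bucur and Fragal\`a \cite{BBF2}. The extra angle charged to each vertex is taken from \cite[Lemma~5.1]{Li}; see also \cite[Lemma~4.3]{W1}. We replace the weighted partition of the convex hull in \cite{BBF2,Li}, and the minimization problem behind it, by three sectors. The first step is proved by Li's Fourier method, with shorter computations. All three steps are proved in full below.

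\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:convex}, $F$ is differentiable and strictly convex, and $F(0+)=0$. Hence
\begin{equation}\label{eq:slope}
 \alpha F'(\alpha)>F(\alpha)>0\qquad(0<\alpha<\pi).
\end{equation}
Take $\alpha=2\pi/k$. The tangent to $F$ at $\alpha$ has the form $\gamma\mapsto s(\gamma-b)$, where $s>0$ and $0<b<\alpha$ by \eqref{eq:slope}. Thus $c=(2\pi-kb)/|P|$ is positive. Lemma~\ref{lem:partition} divides $P$ into cells $V$ with bases on $\partial P$ and $\gamma(V)\ge b+c|V|$. Proposition~\ref{prop:cell} and convexity give
\begin{equation}\label{eq:chain}
 |V|\lDN(V)\ge F(\gamma(V))\ge s(\gamma(V)-b)\ge sc|V| .
\end{equation}
The ground state $u$ of $P$ vanishes on every base, so $\int_V|\nabla u|^2\ge sc\int_Vu^2$ for each cell. Adding these inequalities, we obtain
\[
 \Phi(P)\ge sc|P|=ks(\alpha-b)=kF(\alpha)=c_k .
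\]

\emph{Equality.} Suppose that $\Phi(P)=c_k$, and fix one cell $V$. Then $u|_V$ is a ground state of $V$ and \eqref{eq:chain} consists of equalities. So $V$ is an isosceles triangle with apex angle $2\pi/k$, that is, a central triangle of a regular $k$-gon $R$. On $V$, the function $u$ coincides with a suitably normalized ground state $u_R$ of $R$. By analyticity, $u=u_R$ on the component $G$ of $P\cap R$ that contains $V$. Both functions are continuous up to the boundary. At each point of $\partial G$ one of them vanishes, hence both do, and the point lies in neither $P$ nor $R$. Since $P$ and $R$ are connected, $P=G=R$.

\emph{Missing sides.} The derivative of $x\mapsto xF(2\pi/x)$ is $F(\alpha)-\alpha F'(\alpha)$, evaluated at $\alpha=2\pi/x$. It is negative by \eqref{eq:slope}, and it is strictly increasing in $x>2$ by strict convexity. Hence $\Delta_4>\Delta_5>\cdots>0$, and
\[
 c_k-c_n=\Delta_{k+1}+\dots+\Delta_n\ge(n-k)\Delta_n ,
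\]
with equality exactly for $k=n$ and $k=n-1$. Together with the first part, this proves \eqref{eq:main} and identifies its equality cases.
\end{proof}

\section{Comparison of a cell with an isosceles triangle}\label{sec:cell}

\begin{proposition}[Cell comparison]\label{prop:cell}
A cell $V$ of opening $\gamma>0$ satisfies $|V|\lDN(V)\ge F(\gamma)$. If equality holds, then $V$ is a triangle with equal base angles.
\end{proposition}

This is due to Wang \cite[Lemma~2.1]{W1} and Li \cite[Proposition~2.1]{Li}. We follow Li, and replace his two integral computations by an inversion and a classical beta integral. Let the base angles be $\pi a$ and $\pi a'$, and put $q=1-a-a'=\gamma/\pi$.

\subsection{Transfer to a strip}

Map the upper half-plane conformally onto $V$ so that the negative real axis goes to the base. Label the base angles so that $\pi a$ is the one at the image of $0$. The other vertices have preimages $r_1,\dots,r_N>0$ and exterior angles $\pi\delta_j>0$, with $\sum_j\delta_j=1-q$. The Schwarz--Christoffel formula \cite[Theorem~2.1]{DT} says that the derivative of the map is a constant multiple of $z^{a-1}\prod_j(z-r_j)^{-\delta_j}$. In the coordinates $z=e^{x+it}$, the area element of $V$ is therefore proportional to
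\begin{equation}\label{eq:density}
 p(x,t)=\mathrm{const}\cdot|z|^{2a}\prod_{j=1}^N|z-r_j|^{-2\delta_j}.
\end{equation}
This function is even and $2\pi$-periodic in $t$. We normalize it to have integral one over $S=\R\times(-\pi,\pi)$.

Let $\mathcal H$ consist of the complex-valued functions in $H^1_0(S)$ that are even in $t$. The Dirichlet integral is conformally invariant, and Poincar\'e's inequality holds both on $V$ and on $S$. Thus $\mathcal H$ corresponds to the functions in $H^1(V)$ that vanish on the base, and
\begin{equation}\label{eq:strip}
 |V|\lDN(V)=\min_{0\ne w\in\mathcal H}\frac{E(w)}{M_p(w)},\qquad
 E(w)=\frac12\int_S|\nabla w|^2,\qquad M_p(w)=\int_Sp|w|^2 .
\end{equation}
In particular $M_p$ is continuous on $\mathcal H$.

For the triangle with base angles $\pi a$ and $\pi a'$ we have $N=1$, and we choose $r_1=1$. Denote its density by $p_{a,a'}$. The density of $I_\gamma$ is $p_*=p_{m,m}$, where $m=(a+a')/2$. For $(\xi,\ell)\in\R\times\Z$, put $\widehat p(\xi,\ell)=\int_Se^{i(\xi x+\ell t)}p\,dx\,dt$.

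\begin{lemma}[Domination of the transforms]\label{lem:fourier}
We have $|\widehat p|\le\widehat p_*$ everywhere. Unless $N=1$ and $a=a'$, the inequality is strict whenever $\xi\ne0$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:cell}]
Let $X=(\xi,\mu)$ range over $\R\times(\Z+\frac12)$, and let $dX$ be the product of Lebesgue and counting measure. The elements of $\mathcal H$ are exactly the functions
\[
 w=\int W(X)e^{i(\xi x+\mu t)}\,dX,\qquad\text{with }W\text{ even in }\mu\text{ and }\quad E(w)=2\pi^2\int|X|^2|W|^2\,dX<\infty .
\]
Replacing $W$ by $|W|$ gives a function $\widetilde w\in\mathcal H$ with $E(\widetilde w)=E(w)$. If $W$ has bounded support, then $M_p(w)=\iint W(X)\overline{W(Y)}\,\widehat p(X-Y)\,dX\,dY$, and so
\[
 M_{p_*}(\widetilde w)-M_p(w)\ge\iint|W(X)|\,|W(Y)|\,\bigl(\widehat p_*-|\widehat p|\bigr)(X-Y)\,dX\,dY .
\]
The integrand is nonnegative by Lemma~\ref{lem:fourier}. Truncation and monotone convergence extend the inequality to every $w\in\mathcal H$. For a minimizer $w$ in \eqref{eq:strip} we get
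\[
 F(\gamma)\le \frac{E(\widetilde w)}{M_{p_*}(\widetilde w)}\le \frac{E(w)}{M_p(w)}=|V|\lDN(V).
\]
The second inequality is strict unless $N=1$ and $a=a'$.
\end{proof}

\subsection{Merging the vertices}

We begin the proof of Lemma~\ref{lem:fourier} with the classical star--triangle relation. Let $\delta,\varepsilon>0$ and $\delta+\varepsilon<1$. There is a constant $\kappa=\kappa(\delta,\varepsilon)>0$ such that, for distinct $z,r,r'\in\mathbb C$,
\begin{equation}\label{eq:star}
 \frac1{|z-r|^{2\delta}\,|z-r'|^{2\varepsilon}}
 =\kappa\int_{\mathbb C}\frac{|r-r'|^{2-2\delta-2\varepsilon}\,dA(\zeta)}{|z-\zeta|^{2\delta+2\varepsilon}\,|\zeta-r|^{2-2\varepsilon}\,|\zeta-r'|^{2-2\delta}} ,
\end{equation}
where $dA$ is area measure. To check it, take $r'=0$ and substitute $\zeta=1/\eta$. The powers of $|\eta|$ cancel, and the integral becomes
\[
 |z|^{-2\delta-2\varepsilon}|r|^{-2\delta}\int_{\mathbb C}|z^{-1}-\eta|^{-2\delta-2\varepsilon}\,|\eta-r^{-1}|^{2\varepsilon-2}\,dA(\eta).
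\]
The last integral converges, and by scaling it is a constant times $|z^{-1}-r^{-1}|^{-2\delta}$. This gives \eqref{eq:star}.

If $N\ge2$, then $N-1$ applications of \eqref{eq:star} write the product in \eqref{eq:density} as an integral of $|z-\zeta|^{2q-2}$ against a nonnegative density in $\zeta$. For $\zeta\ne0$, the function $|z|^{2a}|z-\zeta|^{2q-2}$ is a multiple of the translate of $p_{a,a'}$ by $(\log|\zeta|,\arg\zeta)$. Hence $p$ is the convolution of $p_{a,a'}$ with a nonnegative density $\rho$ on the cylinder $\R\times(\R/2\pi\Z)$. Comparing integrals shows that $\rho$ has integral one, so $|\widehat\rho|\le1$, with strict inequality for $\xi\ne0$. Thus
\begin{equation}\label{eq:merge}
 |\widehat p|\le|\widehat p_{a,a'}|,
\end{equation}
strictly if $N\ge2$, $\xi\ne0$ and the right side is nonzero. For $N=1$, $p$ is a translate of $p_{a,a'}$ and \eqref{eq:merge} is an equality.

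\subsection{Equalizing the base angles}

The transforms are even in $\ell$, so let $\ell\ge0$ and put $\sigma=(\ell+i\xi)/2$. We use the beta integral of the complex field \cite{GGV}, \cite[Section~1]{Neretin}. For $a,a',q>0$ with $a+a'+q=1$, it states that
\[
 \int_{\mathbb C}|z|^{2a-2+i\xi}\Bigl(\frac z{|z|}\Bigr)^{\ell}|1-z|^{2q-2}\,dA(z)
 =\sin(\pi q)\,\mathrm B(a+\sigma,q)\,\mathrm B(a'+\overline\sigma,q),
\]
where $\mathrm B$ is Euler's beta function. Dividing by the value at $\sigma=0$ gives
\[
 \widehat p_{a,a'}(\xi,\ell)=\beta(a)\,\overline{\beta(a')},\qquad
 \beta(y)=\frac{\Gamma(y+\sigma)\,\Gamma(y+q)}{\Gamma(y)\,\Gamma(y+q+\sigma)}\ne0 .
\]
From $(\log\Gamma)''(y)=\int_0^\infty ve^{-yv}(1-e^{-v})^{-1}\,dv$, valid for $\operatorname{Re}y>0$, we obtain
\[
 \frac{d^2}{dy^2}\log|\beta(y)|=-\int_0^\infty\frac{v\,e^{-yv}\,(1-e^{-qv})\,(1-\operatorname{Re}e^{-\sigma v})}{1-e^{-v}}\,dv\qquad(y>0).
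\]
So $\log|\beta|$ is concave, and strictly concave if $\sigma\ne0$. Therefore $|\widehat p_{a,a'}|\le|\beta(m)|^2=\widehat p_*$, with strict inequality if $a\ne a'$ and $\sigma\ne0$. Together with \eqref{eq:merge}, this proves Lemma~\ref{lem:fourier}.\qed

\section{Convexity in the apex angle}\label{sec:convex}

\begin{proposition}[Convexity]\label{prop:convex}
The function $F$ is real analytic and strictly convex on $(0,\pi)$, and $F(0+)=0$.
\end{proposition}

We work with one half of the isosceles triangle, scaled so that its eigenvalue is one. Formula \eqref{eq:fprime} below gives the derivative of its area in terms of the ground state on the hypotenuse. We show that these boundary values increase with the angle.

\subsection{Right triangles with eigenvalue one}

For $0<\theta<\pi/2$, let $T$ be the triangle with vertices
\[
 O=(0,0),\qquad B=(H,0),\qquad A=(H,H\tan\theta)
\]
and base $BA$, where $H=H(\theta)$ is chosen so that $\lDN(T)=1$. The hypotenuse $OA$ has length $L=H/\cos\theta$. Put $f(\theta)=|T|=\frac12H^2\tan\theta$. The ground state of $I_{2\theta}$ is symmetric, so $F(2\theta)=2f(\theta)$.

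Rescaling the two coordinates to the fixed triangle $D_0=\{0<y<x<1\}$ gives
\begin{equation}\label{eq:H}
 H^2=\min\Bigl\{\int_{D_0}(v_x^2+\cot^2\theta\,v_y^2)\;:\;v\in H^1(D_0),\ v|_{x=1}=0,\ \int_{D_0}v^2=1\Bigr\}.
\end{equation}
This is a simple eigenvalue of an analytic family of forms, so $H$ is real analytic \cite[Chapter~VII, \S4]{Kato}. We have $\pi^2/4\le H^2\le6$, by the one-dimensional inequality on horizontal segments and the test function $1-x$. Hence $f(\theta)\to0$ as $\theta\to0$ and $f(\theta)\to\infty$ as $\theta\to\pi/2$.

Let $u$ be the ground state of $T$, normalized by $\int_Tu^2=|T|$. Then $\Delta u+u=0$ and $\int_T|\nabla u|^2=f$. Differentiating \eqref{eq:H} gives $(\log H^2)'=-2\int_Tu_y^2/(f\sin\theta\cos\theta)$. Here $u_y\not\equiv0$, since otherwise the Neumann condition on $OA$ would make $u$ constant. So $H$ is strictly decreasing, and
\begin{equation}\label{eq:firstvar}
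 f'(\theta)=\frac{f-2\int_Tu_y^2}{\sin\theta\cos\theta}=\frac{2\int_Tu_x^2}{\sin\theta\cos\theta}-\frac{L^2}2 .
\end{equation}

By reflection, $u$ extends analytically across $\partial T$ except at $O$ and $A$. Separation of variables expands $u$ in Bessel functions of orders $j\pi/\theta$ at $O$ and $(2j+1)\pi/(\pi-2\theta)$ at $A$, where $j\ge0$. Every nonzero order exceeds one. Hence $u\in C^1(\overline T)$ and $\nabla u(O)=\nabla u(A)=0$. Define the \emph{profiles} of $u$ on the two Neumann sides by
\[
 h(r)=u(r,0)\quad(0\le r\le H),\qquad g(r)=u(r\cos\theta,r\sin\theta)\quad(0\le r\le L).
\]
They are positive except at their right endpoints, and $h'(0)=g'(0)=g'(L)=0$.

\subsection{Monotonicity of the ground state}

Let $(r,\varphi)$ be polar coordinates at $O$. Monotonicity properties like the following are well known for mixed problems on triangles; see for example \cite{LY}.

\begin{lemma}\label{lem:mono}
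We have $u_\varphi>0$ in $T$, and
\[
 g'\le0,\qquad g''+g\ge0,\qquad h''+h\ge0 .
\]
Along the base, $|u_x|$ is nonincreasing from $B$ to $A$.
\end{lemma}

\begin{proof}
Reflect $T$ and $u$ evenly in the line $OA$, and call the resulting kite $Q$. The Dirichlet ground state of $Q$ is symmetric. Its restriction to $T$ is admissible for the mixed problem but vanishes on $OB$, so $\lambda_1(T)\ge\lambda_1(Q)>1$. The maximum principle therefore holds for $\Delta+1$ on both $T$ and $Q$: a solution that is continuous up to the boundary and nonnegative there is nonnegative inside. We apply it to three derivatives of $u$.

The function $u_\varphi=xu_y-yu_x$ vanishes on $OB$ and $OA$. On the open base it equals $-yu_x$, which is positive by Hopf's lemma. So $u_\varphi>0$ in $T$, by the strong maximum principle. It follows that $u_{\varphi\varphi}\ge0$ on $OB$. The equation in polar coordinates then gives $(rh')'\le-rh\le0$, and hence $h'\le0$. Thus $\nabla u$ is a nonpositive multiple of $(1,0)$ on both $OB$ and $BA$.

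Next let $\mathbf n=(-\sin\theta,\cos\theta)$ be the outer normal of $OA$. The function $\partial_{\mathbf n}u$ is zero on $OA$ and nonnegative on the other two sides, so it is nonnegative in $T$. Hence $g''+g=-\partial_{\mathbf n}^2u\ge0$ on $OA$.

Finally, on the reflected half of $\partial Q$, the gradient of $u$ is a nonpositive multiple of $(\cos2\theta,\sin2\theta)$. So $u_y\le0$ on $\partial Q$, and therefore in $Q$. On $OA$ this says that $g'\le0$. Since $u_y$ vanishes on $OB$ and on $BA$, we also get $h''+h=-u_{yy}\ge0$ on $OB$ and $u_{xy}\ge0$ on $BA$. As $u_x\le0$ on $BA$, the last inequality is the final assertion.
\end{proof}

The functions $g''$ and $h''$ are bounded below, and $g'$ and $h'$ are continuous on closed intervals. Hence $g''$ and $h''$ are integrable, which justifies the integrations by parts below.

\subsection{Rellich identities}

\begin{lemma}\label{lem:rellich}
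The profiles satisfy
\begin{equation}\label{eq:means}
 \int_0^H(h^2-h'^2)\,dr=H,\qquad\int_0^L(g^2-g'^2)\,dr=L,\qquad|h'(H)|>1,
\end{equation}
and
\begin{equation}\label{eq:fprime}
 f'(\theta)=\int_0^L(g^2-g'^2)(L-r)\,dr-\frac{L^2}2 .
\end{equation}
\end{lemma}

\begin{proof}
We use Rellich's computation \cite{Rellich}. For an affine vector field $\mathbf v$, the field $2(\mathbf v\cdot\nabla u)\nabla u+(u^2-|\nabla u|^2)\mathbf v$ is continuous on $\overline T$ and has divergence
\[
 2\nabla u\cdot(D\mathbf v)\nabla u+(u^2-|\nabla u|^2)\operatorname{div}\mathbf v .
\]
The second term has integral zero, because $\operatorname{div}\mathbf v$ is constant. With $\nu$ the outer normal, we obtain
\[
 2\int_T\nabla u\cdot(D\mathbf v)\nabla u
 =\int_{OB}(h^2-h'^2)\,\mathbf v\cdot\nu+\int_{OA}(g^2-g'^2)\,\mathbf v\cdot\nu+\int_{BA}u_x^2\,\mathbf v\cdot\nu .
\]

First let $\mathbf v$ be the position vector measured from a vertex of $T$. The left side is $2|T|$. The factor $\mathbf v\cdot\nu$ vanishes on the two sides through that vertex, and on the third side it is $2|T|$ divided by the length of that side. So each of $h^2-h'^2$, $g^2-g'^2$ and $u_x^2$ has mean one on its side. On the base, $u_x^2$ is largest at $B$ by Lemma~\ref{lem:mono}, and it vanishes at $A$. Hence $|h'(H)|>1$, and \eqref{eq:means} is proved.

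Now take $\mathbf v=(x-H,0)$. The left side is $2\int_Tu_x^2$. The factor $\mathbf v\cdot\nu$ vanishes on $OB$ and $BA$, and it equals $(L-r)\sin\theta\cos\theta$ on $OA$. Substitution in \eqref{eq:firstvar} gives \eqref{eq:fprime}.
\end{proof}

\subsection{Superposing two triangles}

Let $\theta_1<\theta_2$, and use the subscripts $1$ and $2$ for the corresponding objects. We already know that $H_2<H_1$. The next proof uses the stream function of a divergence-form equation, a standard tool in two dimensions (see \cite{AM}).

\begin{lemma}[Ratios of the profiles]\label{lem:ratio}
We have $L_1<L_2$. The ratio $h_2/h_1$ is nonincreasing on $[0,H_2]$, and $g_2/g_1$ is nondecreasing on $[0,L_1)$.
\end{lemma}

\begin{proof}
We place $T_1$ in two positions, shown in Figure~\ref{fig}. In the first it is not moved. In the second, $T_1$ and $u_1$ are rotated about $O$ through $\delta=\theta_2-\theta_1$, so that the two hypotenuses lie on one ray. In either position let $D=T_1\cap T_2$. The field
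\[
 Y=u_1\nabla u_2-u_2\nabla u_1=u_1^2\,\nabla(u_2/u_1)
\]
is continuous on $\overline D$ and has zero divergence. As $D$ is convex, there is $\chi\in C^1(\overline D)$ with $(\chi_y,-\chi_x)=Y$ and $\chi(O)=0$. Since $u_1^{-2}Y$ is a gradient, $\operatorname{div}(u_1^{-2}\nabla\chi)=0$ in $D$. So $\chi$ attains its maximum on $\partial D$.

The counterclockwise derivative of $\chi$ along $\partial D$ is $Y\cdot\nu$, and its sign is known on every side of $D$. It is zero on the common Neumann side. On the base of $T_2$ it is $u_1\partial_\nu u_2\le0$, and on the base of $T_1$ it is $-u_2\partial_\nu u_1\ge0$. On the other Neumann side of $T_1$ it is $u_1\partial_\nu u_2$, whose sign is determined by $\partial_\varphi u_2>0$.

In the first position, $\partial D$ consists of the common side, the base of $T_2$ and the hypotenuse of $T_1$, in this order from $O$. The signs are $0,-,+$. So $\chi$ first decreases and then returns to zero, and $\chi\le0$ on $\overline D$. Since $\chi=0$ on the common side, we have $h_1h_2'-h_2h_1'=\chi_y\le0$ there.

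In the second position, the two bases are $r=H_2/\cos\varphi$ and $r=H_1/\cos(\varphi-\delta)$. The quotient of the first radius by the second is a positive multiple of $\cos\delta+\sin\delta\tan\varphi$, which increases with $\varphi$. So $\partial D$ consists, in this order, of the side of $T_1$ on $\varphi=\delta$, a possibly empty part of the base of $T_2$, a part of the base of $T_1$, and the common side. The signs are $-,-,+,0$. The first sign is strict and the total change of $\chi$ is zero, so the part on the base of $T_1$ has positive length. By the monotonicity of the quotient, $L_1<L_2$. Again $\chi\le0$ on $\overline D$ and $\chi=0$ on the common side. Its outer normal derivative there is therefore nonnegative, and this derivative equals $g_1g_2'-g_2g_1'$.
\end{proof}

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[scale=1.1,line join=round,font=\small]
\begin{scope}
\fill[black!12] (0,0)--(2.6,0)--(2.6,1.501)--cycle;
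\draw (0,0)--(2.6,0)--(2.6,3.099)--cycle;
\draw[dashed] (0,0)--(3,0)--(3,1.732)--cycle;
\draw[very thick] (2.6,0)--(2.6,3.099);
\draw[very thick,dashed] (3,0)--(3,1.732);
\node[below left] at (0,0) {$O$};
\node at (1.6,0.17) {$0$};
\node at (2.4,0.7) {$-$};
\node at (1.7,0.76) {$+$};
\node at (2.2,2.05) {$T_2$};
\node[right] at (3,0.9) {$T_1$};
\end{scope}
\begin{scope}[xshift=5.5cm]
\fill[black!12] (0,0)--(2.6,0.946)--(2.6,1.628)--(2.227,2.654)--cycle;
\draw (0,0)--(2.6,0)--(2.6,3.099)--cycle;
\draw[dashed] (0,0)--(2.819,1.026)--(2.227,2.654)--cycle;
\draw[very thick] (2.6,0)--(2.6,3.099);
\draw[very thick,dashed] (2.819,1.026)--(2.227,2.654);
\node[below left] at (0,0) {$O$};
\node at (1.55,0.76) {$-$};
\node at (2.4,1.25) {$-$};
\node at (2.22,2.03) {$+$};
\node at (1.35,1.33) {$0$};
\node at (2.15,0.33) {$T_2$};
\node[right] at (2.82,1.1) {$T_1$};
\end{scope}
\end{tikzpicture}
\caption{The two positions of $T_1$ (dashed), not to scale. The bases are drawn thick. Each side of the shaded region $D$ is marked with the sign of $Y\cdot\nu$.}\label{fig}
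\end{figure}

\subsection{The second derivative}

\begin{proof}[Proof of Proposition~\ref{prop:convex}]
Fix $\theta_1$. Since $|h_1'(H_1)|>1$ and $H$ is continuous and strictly decreasing, every $\theta_2>\theta_1$ sufficiently close to $\theta_1$ satisfies
\begin{equation}\label{eq:close}
 h_1(H_2)>H_1-H_2 .
\end{equation}
We consider only such $\theta_2$.

\emph{The value at $O$ increases.} Suppose that $u_2(O)\le u_1(O)$. Then $h_2\le h_1$ on $[0,H_2]$ by Lemma~\ref{lem:ratio}. The first identity in \eqref{eq:means} can be written $H_i=\int_0^{H_i}h_i(h_i''+h_i)$. Using $h_i''+h_i\ge0$ and integrating by parts twice, we find
\[
 H_1\ge\int_0^{H_2}h_2(h_1''+h_1)
 =\int_0^{H_2}h_1(h_2''+h_2)+h_1(H_2)\,|h_2'(H_2)|
 \ge H_2+h_1(H_2).
\]
The last step also uses $|h_2'(H_2)|>1$. This contradicts \eqref{eq:close}. Hence $u_2(O)>u_1(O)$.

\emph{The derivative increases.} Extend $g_1$ by zero to $[0,L_2]$. The extension has an absolutely continuous derivative, because $g_1(L_1)=g_1'(L_1)=0$. By the previous step and Lemma~\ref{lem:ratio}, $g_2\ge g_1$ on $[0,L_2]$. Put
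\[
 \mathcal Lg=\bigl((L_2-r)g'\bigr)'+(L_2-r)g=(L_2-r)(g''+g)-g' .
\]
Lemma~\ref{lem:mono} gives $\mathcal Lg_1\ge0$ and $\mathcal Lg_2\ge0$. Integration by parts on $[0,L_2]$ produces no boundary terms, since $g_i'(0)=0$. Therefore
\[
 \int_0^{L_2}g_2\,\mathcal Lg_2\ge\int_0^{L_2}g_1\,\mathcal Lg_2=\int_0^{L_2}g_2\,\mathcal Lg_1\ge\int_0^{L_2}g_1\,\mathcal Lg_1 .
\]
Also $\int g_i\,\mathcal Lg_i=\int(g_i^2-g_i'^2)(L_2-r)\,dr$. By Lemma~\ref{lem:rellich}, the first member of the chain is $f'(\theta_2)+L_2^2/2$, and the last is $f'(\theta_1)+L_1^2/2+(L_2-L_1)L_1$. Thus
\[
 f'(\theta_2)-f'(\theta_1)\ge-\tfrac12(L_2-L_1)^2 .
\]
The right side is $O((\theta_2-\theta_1)^2)$. Dividing by $\theta_2-\theta_1$ and letting $\theta_2\downarrow\theta_1$ gives $f''(\theta_1)\ge0$.

The analytic function $f$ is unbounded, so it is not affine and the zeros of $f''$ are isolated. Hence $f$ is strictly convex. Since $F(2\theta)=2f(\theta)$ and $f(0+)=0$, the proposition follows.
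\end{proof}

\section{Dividing a simple polygon into cells}\label{sec:partition}

We divide the plane into unbounded convex regions, using three sectors and then straight cuts, until no vertex of $P$ lies inside a region. The cells are the parts of $P$ in these regions. Three-ray cuts found by a topological argument are a familiar device in equipartition problems \cite{BKS}.

\begin{lemma}[Division into cells]\label{lem:partition}
Let $P$ be a simple polygon with $k$ sides, and let $b,c>0$ satisfy $kb+c|P|=2\pi$. Apart from finitely many segments, $P$ is a finite disjoint union of cells $V$ whose bases lie on $\partial P$ and which satisfy $\gamma(V)\ge b+c|V|$.
\end{lemma}

\begin{proof}
A \emph{region} is a nonempty intersection $C$ of finitely many open half-planes, at least one. Its \emph{directions} are the directions of the rays contained in it. They have total angle $\omega(C)\le\pi$, and they form a closed arc when $\omega(C)>0$. Let $d(C)$ be the number of vertices of $P$ in $C$, and define the \emph{load} of $C$ by
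\[
 w(C)=b\,(1+d(C))+c\,|C\cap P| .
\]
Call $C$ \emph{admissible} if $w(C)\le\omega(C)$. When the bounding lines of a region move continuously, $d(C)$ is lower semicontinuous, because $C$ is open.

\emph{Three admissible regions.} Let $A_1,\dots,A_m$ be the vertices of the convex hull of $P$, in counterclockwise order. They are vertices of $P$. Let $\Pi_{i,j}$ be the open half-plane to the right of the line directed from $A_i$ to $A_j$. Since
\[
 w(\Pi_{i,j})+w(\Pi_{j,i})\le2b+(k-2)b+c|P|=2\pi,
\]
at least one of $\Pi_{i,j}$ and $\Pi_{j,i}$ is admissible. The half-planes $\Pi_{i,i+1}$ and $\Pi_{m,1}$ have load $b<\pi$, so they are admissible. Take the largest $j\in\{2,\dots,m-1\}$ for which $\Pi_{1,j}$ is admissible. Then $\Pi_{j,j+1}$ and $\Pi_{j+1,1}$ are admissible as well. Thus the closed triangle $K=A_1A_jA_{j+1}$ has sides $e_1,e_2,e_3$ whose outer half-planes are all admissible.

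For $Z\in K\setminus e_i$, let $C_i(Z)$ be the open convex sector with vertex $Z$ whose two rays pass through the endpoints of $e_i$. For $Z\in e_i$, let $C_i(Z)$ be the outer half-plane of $e_i$. Put
\[
 U_i=\{Z\in K:\ C_i(Z)\text{ is not admissible}\}.
\]
This set misses the closed side $e_i$. It is relatively open in $K$, because on $K\setminus e_i$ the angle of $C_i(Z)$ is continuous and its load is lower semicontinuous. No point lies in all three sets $U_i$. Indeed, such a point would be interior to $K$. Its three sectors would be disjoint and would contain no vertex of $K$. Their total load would be at most $3b+(k-3)b+c|P|=2\pi$, which is their total angle.

By Sperner's lemma \cite{Sperner}, three relatively open sets that cover a triangle have a common point if the $i$th set misses the $i$th side. (Triangulate finely, and label each node by a set that contains all the small triangles at that node.) So the $U_i$ do not cover $K$, and for some $Z$ all three regions $C_i(Z)$ are admissible.

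These regions cover the plane apart from their boundaries. They are disjoint unless $Z$ is a vertex of $K$. In that case two half-planes overlap in the open angle vertically opposite to the angle of $K$ at $Z$. This angle misses $P$, since otherwise $Z$ would be interior to the convex hull. In every case the three regions partition $P$, apart from finitely many segments.

\emph{Straight cuts.} Suppose that an admissible region $C$ contains a vertex of $P$, and write $\omega=\omega(C)$. For $0<\tau<\omega$, cut $C$ along the line through this vertex whose direction divides the arc of directions of $C$ into arcs of lengths $\tau$ and $\omega-\tau$. The two parts are regions $C'_\tau$ and $C''_\tau$ with these angles. Neither contains the vertex, so
\[
 w(C'_\tau)+w(C''_\tau)\le w(C)\le\omega .
\]
Hence the open sets $\{\tau:w(C'_\tau)>\tau\}$ and $\{\tau:w(C''_\tau)>\omega-\tau\}$ are disjoint. Both are nonempty, since every load is at least $b$. As $(0,\omega)$ is connected, some $\tau$ belongs to neither, and then both parts are admissible. After finitely many such cuts, all regions are admissible and none contains a vertex of $P$.

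\emph{The cells.} Let $C$ be one of the final regions. A side of $P$ that meets $C$ has its endpoints outside $C$. It therefore meets $C$ in a bounded chord, which is the whole intersection of its line with $C$. These chords are disjoint and cut $C$ into convex pieces. Each component $V$ of $C\cap P$ is one of the pieces, so it is a bounded convex polygon.

From a point of $V$, follow a ray in one of the directions of $C$. The ray stays in $C$, so it leaves $V$ through a chord $XX'$. Since no other chord meets this one, it is a whole side of $V$. Take it as the base. No direction of $C$ is parallel to the bounded chord $XX'$. Hence all directions of $C$ cross it in the same sense, away from $V$. Let $\psi_1<\psi_2$ be the angles that the two extreme directions make with the vector from $X$ to $X'$, so that $\psi_2-\psi_1=\omega(C)$.

Let $\alpha$ and $\alpha'$ be the angles of $V$ at $X$ and $X'$. The interior angle of $C$ at $X$ is at most $\pi$. It contains the angle $\alpha$ on one side of the chord and the angle $\psi_2$ on the other, so $\alpha+\psi_2\le\pi$. In the same way $\alpha'+(\pi-\psi_1)\le\pi$. Adding these inequalities gives
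\[
 \gamma(V)=\pi-\alpha-\alpha'\ge\omega(C)\ge w(C)\ge b+c|V| .\qedhere
\]
\end{proof}

\section{Concluding remarks}

The identities of Section~\ref{sec:convex} can be checked on the square. For $\theta=\pi/4$ we have $u=2\cos(x/\sqrt2)\cos(y/\sqrt2)$, $L=\pi$ and $g=1+\cos r$. Formula \eqref{eq:fprime} gives $F'(\pi/2)=4$, the value found in \cite[Section~4]{Li}.

Our argument gives no explicit lower bound for $F''$, since Theorem~\ref{thm:main} needs none. It therefore does not recover the log-convexity of $c_n$ proved in \cite{DGP,Li} or the stability estimates of \cite{W1,W2}.

\section*{Use of AI tools}

This paper was written by Claude, an AI model made by Anthropic. Its proofs have not been refereed or formally verified.

\end{document}
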